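# A sharp quantitative finite rank theorem for Bergman and Fock Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Luecking, Rozenblum–Shirokov and Choe, a Toeplitz operator with a nonzero, integrable, compactly supported symbol on $\mathbb C^d$ has infinite rank. We prove that its singular values satisfy $s_n\ge\exp(-\exp(Cn^{1/d}))$, with no assumption on the sign of the symbol. Both the double exponential and the exponent $1/d$ are optimal. For complex measures, faster decay forces concentration on sets of small Hausdorff dimension. We also show that the Raikov–Warzel counting law, valid for nonnegative symbols, fails for generic smooth real symbols.

## 1. Introduction

Let $\mathcal H$ be either the Bergman space $A^2(\Omega)$ of a bounded domain $\Omega\subset\mathbb C^d$, or the Fock space of entire functions square integrable against a Gaussian. In the second case put $\Omega=\mathbb C^d$. A complex Borel measure $\mu$ with compact support in $\Omega$ defines a compact operator $T_\mu$ on $\mathcal H$ by
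$$\langle T_\mu f,g\rangle=\int f\bar g\,d\mu .$$
We write $T_V$ when $\mu=V\,dv$, where $dv$ is Lebesgue measure. In the Fock case the Gaussian factor is thus absorbed into $V$, which does not affect any statement below.

Let $s_1\ge s_2\ge\dots$ be the singular values of $T_\mu$, and put
$$L_n(T_\mu)=\log\log(e+1/s_n)\in[0,\infty].$$

### Known results

Luecking [L] for $d=1$, and Rozenblum–Shirokov [RS1] and Choe [C] for all $d$, proved that if $s_n=0$ for some $n$, then $\mu$ is a finite combination of point masses. This was extended to distributions by Alexandrov–Rozenblum [AR] and to reduced moment matrices by Le [Le]. Borichev–Rozenblum [BR] and Rozenblum–Shirokov [RS2] treated symbols without compact support. All these theorems assume that a rank is exactly finite.

Lower bounds for $s_n$ are known under extra hypotheses. For continuous, compactly supported $V\ge0$ with $V\not\equiv0$, Raikov–Warzel [RW] and Melgaard–Rozenblum [MR] proved in the Fock space that
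$$\#\{n:s_n>\tau\}\sim\frac1{d!}\Big(\frac{|\log\tau|}{\log|\log\tau|}\Big)^d,\qquad\tau\to0. \tag{1}$$
Filonov–Pushnitski [FP] refined this for $d=1$. For symbols of variable sign, Pushnitski–Rozenblum [PR] obtained (1) when $d=1$ and the positive and negative parts are suitably separated. Rozenblum [R] obtained lower estimates of the same order for radial symbols. For a general symbol, I know of no earlier lower bound beyond $s_n>0$.

### New results

**Theorem 1.** *Let $1\le k\le d$. If $\limsup_n n^{-1/k}L_n(T_\mu)=\infty$, then $\mu$ is concentrated on a Borel set of Hausdorff dimension at most $2k-2$.*

*In particular, for every nonzero complex $V\in L^1$ with compact support in $\Omega$ there is $C$ such that*
$$s_n(T_V)\ge\exp\big(-\exp(Cn^{1/d})\big)\qquad\text{for all }n.$$

Call a bounded measurable set *regular* if it is a nonempty union of convex bodies whose volumes are bounded below by a positive constant. Balls, polydiscs and bounded Lipschitz domains are regular.

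**Theorem 2.** *If in addition $\{V\ne0\}$ agrees with a regular set up to a null set, then $L_n(T_V)=o(n^{1/d})$.*

Let $P\subset\Omega$ be a closed polydisc. Let $X^0$ be the Banach space of real continuous functions on $\mathbb C^d$ vanishing outside $P$. Let $X^\infty$ be the Fréchet space of smooth functions in $X^0$.

**Theorem 3.** *Let $\omega_n>0$ be any sequence tending to $0$.*

*(a) Every $V$ in a dense $G_\delta$ subset of $X^0$ is nonzero a.e. on $P$ and satisfies $L_n(T_V)>\omega_nn^{1/d}$ for infinitely many $n$.*

*(b) Every $V$ in a dense $G_\delta$ subset of $X^\infty$ satisfies $L_n(T_V)>\omega_nn^{1/(2d)}$ for infinitely many $n$.*

*(c) For $1\le k\le d$ there is a nonzero measure $\mu$, with continuous density on a complex $k$-plane, such that $L_n(T_\mu)>\omega_nn^{1/k}$ for infinitely many $n$.*

By (a), Theorem 2 is exactly optimal. By (b), the law (1) fails for generic smooth real symbols: along a sequence $\tau\to0$ their counting function is at most $(\log|\log\tau|)^{2d+1}$.

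By (c), the exponent $1/k$ in Theorem 1 cannot be lowered. Applying (c) with $k-1$ in place of $k$ shows that the dimension $2k-2$ cannot be lowered either.

No positive decay rate forces $\mu$ to have atoms. Indeed, a Cantor probability measure whose $i$-th generation consists of $2^i$ intervals of length $l_i$ has $s_{2^i+1}\le Cl_i$, and $l_i$ can decrease arbitrarily fast. The finite rank theorem itself is a limiting case of our main estimate; see the remark after Proposition 5.

### Method and credit

The matrix of derivatives of the Fourier transform was used in [BR], together with Wronskians and Liouville's theorem. We replace that argument by a maximum principle for matrices of *approximately* finite rank, modelled on the two-dimensional Toda equation.

To produce the decay that this principle needs, we multiply $\mu$ by an auxiliary polynomial and divide its Fourier transform by a high power of the variable. This is a quantitative form of the smoothing step in [AR], arranged like the Schwarz lemma arguments of transcendence theory.

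The examples use moment recurrences of the kind familiar for semiclassical functionals [B]. Standard facts from geometric measure theory can be found in [M].

### Reduction to a ball

Let $B$ be a ball centred at $0$ with $\operatorname{supp}\mu\subset\frac12B$, and with $\Omega\subset B$ in the Bergman case. Let $T^B$ be the operator defined by $\mu$ on $A^2(B)$. Then
$$L_n(T^B)\ge\tfrac12L_n(T_\mu)-C. \tag{2}$$

In the Bergman case this holds because restriction $A^2(B)\to A^2(\Omega)$ is bounded.

In the Fock case, let $\Pi_N$ project $A^2(B)$ onto the polynomials of degree at most $N$, where $N\ge2$. Then $\|T^B-\Pi_NT^B\Pi_N\|\le C(2/3)^N$. Monomials are orthogonal in both spaces. Hence on the range of $\Pi_N$ the Fock norm is at most $e^{CN\log N}$ times the Bergman norm, and
$$s_n(T^B)\le e^{2CN\log N}s_n(T_\mu)+C(2/3)^N .$$
Taking $N=\lfloor|\log s_n(T_\mu)|^{1/2}\rfloor$ for large $n$, or letting $N\to\infty$ if $s_n(T_\mu)=0$, gives (2).

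After a dilation we may therefore assume in Sections 3 and 4 that **$B$ is the unit ball, $\mathcal H=A^2(B)$ with normalized volume, and $\operatorname{supp}\mu\subset\frac12B$.** In particular $\|f\|_{\mathcal H}\le\sup_B|f|$.

## 2. A maximum principle

Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\partial=\partial/\partial t$, $\bar\partial=\partial/\partial\bar t$ for $t\in\mathbb C$.

**Lemma 4.** *Let $X,Y$ be contractions on $\ell^2$. Let $M(t)$ be a smooth function of $t\in\mathbb C$, with values in the Hilbert–Schmidt class, such that*
$$\partial M=XM,\qquad\bar\partial M=MY.$$
*Let $n\ge1$, $R\ge1$ and $\eta>0$. Assume that*

- *$\|M(t)\|_2\le\eta$ for $|t|=R$;*
- *for each $|t|\le R$, $M(t)$ is within Hilbert–Schmidt distance $\eta$ of an operator of rank at most $n$.*

*Then $\|M(t)\|_2\le(4nR)^{2n+1}\eta$ for $|t|\le R$.*

*Proof.* Put $\tau_k=\|\wedge^kM\|_2$ and $\tau_0=1$. Then $\tau_k^2=e_k$, the $k$-th elementary symmetric function of the numbers $x_i=s_i(M)^2$.

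*Step 1.* We claim that for $k\ge1$, wherever $\tau_k>0$,
$$\partial\bar\partial\log\tau_k\ge-12k^2\theta_k,\qquad\text{where }\theta_k=\frac{\tau_{k-1}\tau_{k+1}}{\tau_k^2}. \tag{3}$$

By the product rule, $\partial(\wedge^kM)=X_k(\wedge^kM)$ and $\bar\partial(\wedge^kM)=(\wedge^kM)Y_k$, with constant operators $X_k,Y_k$ of norm at most $k$. For $\|U\|_2=1$ define, using the Hilbert–Schmidt inner product,
$$\alpha=\langle X_kU,U\rangle,\qquad\beta=\langle UY_k,U\rangle,\qquad\gamma=\langle X_kUY_k,U\rangle .$$
With $U=\tau_k^{-1}\wedge^kM$, differentiation and the Cauchy–Schwarz inequality give
$$2\,\partial\bar\partial\log\tau_k=\|X_kU\|_2^2+\|UY_k\|_2^2+2\operatorname{Re}\gamma-|\alpha+\bar\beta|^2\ge2\operatorname{Re}(\gamma-\alpha\beta).$$
As a function of $U$ on the unit sphere, $\gamma-\alpha\beta$ is $6k^2$-Lipschitz and vanishes when $U$ has rank one. So it suffices to find a rank one $U_1$ with $\|U_1\|_2=1$ and $\|U-U_1\|_2\le2\theta_k$.

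Let $\sigma=s_1(U)$, so that $\sigma^2=x_1\cdots x_k/e_k$. For $k$-element sets $I$ write $x_I=\prod_{i\in I}x_i$. Then
$$(1-\sigma^2)e_k^2\le\sum_{I\ne J}x_Ix_J\le2e_{k-1}e_{k+1}.$$
For the second inequality, consider a monomial in which exactly $2i\ge2$ variables occur to the first power. It has coefficient $\binom{2i}{i}$ in the middle sum and $\binom{2i}{i-1}$ in $e_{k-1}e_{k+1}$, and the ratio is at most $2$.

Let $U_1$ be the normalized leading term of the singular value decomposition of $U$. Then
$$\|U-U_1\|_2^2=2-2\sigma\le2(1-\sigma^2)\le4\theta_k^2 .$$
This proves (3).

*Step 2.* Put $A=4nR$, $\lambda=A^{2n+1}\eta$, and
$$\psi_k(t)=\tau_k(t)\,A^{k^2}\lambda^{-k}e^{|t|^2/R^2},\qquad0\le k\le n+1,\quad|t|\le R.$$
We have $e_{n+1}\le e_n\sum_{i>n}x_i\le\eta^2e_n$, so $\psi_{n+1}\le\psi_n$. The maximum of $\psi_k(t)$ over all pairs $(k,t)$ is therefore attained at a pair with $k\le n$.

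Suppose that this maximum exceeds $e$. Then $k\ge1$. Also $|t|<R$, since on the boundary $\psi_k\le e(\eta A^k/\lambda)^k\le e$. At the maximum point $\psi_{k\pm1}\le\psi_k$, which gives $\theta_k\le A^{-2}$. By (3),
$$\partial\bar\partial\log\psi_k\ge R^{-2}-12n^2A^{-2}>0 .$$
This is impossible at an interior maximum. Thus $\psi_1\le e$, and $\tau_1\le e\lambda/A\le\lambda$. ∎

## 3. An almost annihilating polynomial

Write $\xi\cdot z=\sum_i\xi_iz_i$.

**Proposition 5.** *Let $n\ge1$, $R\ge e^2$ and $R\ge96n\log R$. Suppose that $s_{n+1}(T_\mu)\le e^{-R}$. Then there is a nonzero holomorphic polynomial $q$ of degree at most $24d\,n^{1+1/d}$ such that*
$$\Big|\int q(z)\,e^{2i\operatorname{Im}(\xi\cdot z)}\,d\mu(z)\Big|\le3R^{-6n}D\qquad\text{for }|\xi|\le\sqrt R/16, \tag{4}$$
*where $D=D(q)=\int|q|\,d|\mu|+e^{-R/2}\sup_B|q|$.*

*Proof.* Put $j=24n$. The hypotheses give $j\le R/8$ and $e^{-R/4}\le R^{-j}$. Write $T_\mu=T_0+E$ with $\operatorname{rank}T_0\le n$ and $\|E\|\le e^{-R}$.

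*Choice of $q$.* We require
$$T_0(z^\alpha q)=0\qquad\text{for all }|\alpha|<j. \tag{5}$$
These are at most $nj^d$ linear conditions. There are more than $nj^d$ monomials of degree at most $jn^{1/d}$ in each variable. So (5) has a nonzero solution of the stated degree.

*The matrix.* Fix $\xi$ as in (4) and put $w=\xi\cdot z/\sqrt R$, so that $|w|\le1/16$ on $B$. Write
$$e^{tw}=p_t+t^jh_t,\qquad p_t=\sum_{i<j}\frac{(tw)^i}{i!},\qquad h_t=\sum_{i\ge j}\frac{t^{i-j}w^i}{i!},$$
and put $g_{b,t}=\partial_t^be^{-tw}$. The power series show that on $B$
$$|\partial_t^ap_t|,\ |\partial_t^ah_t|,\ |g_{a,t}|\le16^{-a}e^{|t|/16}. \tag{6}$$
Define
$$M_{ab}(t)=\langle T_\mu(q\,\partial_t^ah_t),\,g_{b,t}\rangle,\qquad a,b\ge0.$$
Then $\partial M_{ab}=M_{a+1,b}$ and $\bar\partial M_{ab}=M_{a,b+1}$. By (6),
$$|M_{ab}(t)|\le16^{-a-b}e^{|t|/8}D. \tag{7}$$
Thus $M$ is a smooth Hilbert–Schmidt valued function satisfying the differential equations of Lemma 4, with $X$ and $Y$ shift operators. We check the other two hypotheses with $\eta=2R^{-j}D$.

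*Approximate rank.* Replacing $T_\mu$ by $T_0$ in the definition of $M$ gives a matrix of rank at most $n$. For $|t|\le R$, this changes the $(a,b)$ entry by at most
$$16^{-a-b}e^{-7R/8}\sup_B|q|\le16^{-a-b}R^{-j}D. \tag{8}$$
The change has Hilbert–Schmidt norm at most $\eta$.

*Boundary estimate.* By (5), $T_0(q\,\partial_t^ap_t)=0$. So for $|t|\le R$ the left side of (8) also bounds $|\langle T_\mu(q\,\partial_t^ap_t),g_{b,t}\rangle|$. Since $|e^{tw}\overline{e^{-tw}}|=1$, it follows that
$$\big|\langle T_\mu(q\,\partial_t^a(e^{tw}-p_t)),g_{b,t}\rangle\big|\le16^{-a-b}D .$$

Let $|t|=R$. If $a\le R/4$, Leibniz's rule applied to $h_t=t^{-j}(e^{tw}-p_t)$ gives
$$|M_{ab}(t)|\le R^{-j}\Big(\frac1{16}+\frac{j+a}R\Big)^a16^{-b}D\le2^{-a-b}R^{-j}D .$$
If $a>R/4$, the same final bound follows from (7), because $8^{-a}e^{R/8}\le e^{-R/4}\le R^{-j}$. Hence $\|M(t)\|_2\le\eta$ for $|t|=R$.

*Conclusion.* Since $(4nR)^{2n+1}\le R^{6n}$, Lemma 4 gives $|M_{00}(t)|\le2R^{-18n}D$ for $|t|\le R$. With $t=\sqrt R$, the integral in (4) equals
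$$t^jM_{00}(t)+\langle T_\mu(qp_t),g_{0,t}\rangle .$$
Its modulus is at most $2R^{-6n}D+R^{-j}D\le3R^{-6n}D$. ∎

**Remark.** The proof of (4) uses only property (5) of $q$. If $T_\mu$ has rank at most $n$, take $T_0=T_\mu$, and solve (5) with a nonzero polynomial $q(z_i)$ in a single coordinate. Letting $R\to\infty$ in (4) gives $q(z_i)\mu=0$. Doing this for each $i$ shows that $\mu$ has finite support. This recovers the theorem of [RS1].

## 4. Proofs of Theorems 1 and 2

We need a standard type of potential-theoretic estimate.

**Lemma 6.** *Let $s>2d-2$. Let $\nu$ be a positive measure on $\frac12B$ with $\nu(B(y,r))\le C_0r^s$ for all $y$ and $r$. Let $q$ be a holomorphic polynomial of degree at most $m$ with $\sup_B|q|=1$. Then for $0<\rho\le1$*
$$\nu\{z:\operatorname{dist}(z,q^{-1}(0))<\rho\}\le Cm\rho^{s-2d+2},\qquad\int\log\frac1{|q|}\,d\nu\le Cm,$$
*where $C$ depends only on $C_0$, $s$ and $d$.*

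*Proof.* Let $S_z(r)$ be the mean of $\log|q|$ on $\partial B(z,r)$. Let $N_z(r)$ be the number of zeros of $q$ within distance $r$ of $z$ on a complex line through $z$, averaged over these lines. The formulas of Jensen and Green give, for almost every $r$,
$$N_z(r)=rS_z'(r)=r^{2-2d}\sigma(B(z,r)),$$
where $\sigma=c_d\Delta\log|q|\ge0$. By left continuity the two outer terms agree for every $r$. We have $N_z(r)\le m$, and $N_z(r)\ge1$ if $q(z)=0$. In particular $\sigma(3B)\le Cm$.

By Fubini's theorem, for $r\le2$,
$$\int N_z(r)\,d\nu(z)=r^{2-2d}\int\nu(B(y,r))\,d\sigma(y)\le Cm\,r^{s-2d+2}. \tag{9}$$
If $z$ is within $\rho$ of a zero of $q$, then $N_z(2\rho)\ge2^{2-2d}$. With (9) this proves the first estimate.

For the second, use
$$\log\frac1{|q(z)|}=\int_0^2N_z(r)\frac{dr}r-S_z(2).$$
By Bernstein's growth inequality, $m\log3-\log|q|$ is nonnegative on $3B$. It is superharmonic, and it equals $m\log3$ at some point of $\bar B$. For $|z|\le\frac12$ that point lies within distance $\frac32$ of $z$. Comparison with the Poisson integral in $B(z,2)$ therefore gives $-S_z(2)\le Cm$. Now integrate against $\nu$ and use (9). ∎

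Suppose now that
$$\limsup_n n^{-1/d}L_n(T_\mu)>\kappa>0. \tag{10}$$
Put
$$R=\exp(\kappa n^{1/d}),\qquad m=24d\,n^{1+1/d},\qquad\rho=R^{-1/12}.$$
Proposition 5 applies for infinitely many $n$, and all limits below are taken along these $n$. Let $q_n$ be the resulting polynomials, and let $Z_n$ be the open $\rho$-neighbourhood of $q_n^{-1}(0)$. Note that $m\rho^\varepsilon\to0$ for every $\varepsilon>0$.

**Lemma 7.** *Suppose that the $q_n$ are normalized so that $D(q_n)$ is bounded. Then for $|\mu|$-almost every $z$ and all sufficiently large $n$, depending on $z$,*
$$z\in Z_n\qquad\text{or}\qquad|q_n(z)|\le R^{-5n}.$$

*Proof.* Put $\delta=\rho^3=R^{-1/4}$ and $G(y)=e^{-|y-z|^2/\delta^2}$. Then
$$G(y)=(\delta^2/\pi)^d\int e^{2i\operatorname{Im}(\xi\cdot(y-z))}e^{-\delta^2|\xi|^2}dv(\xi).$$
The region $|\xi|>\sqrt R/16$ has Gaussian mass $O(e^{-c\sqrt R})$, which is $o(R^{-6n})$. So (4) gives
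$$\Big|\int q_nG\,d\mu\Big|\le CR^{-6n}. \tag{11}$$

Write $\mu=u|\mu|$ with $|u|=1$. By the Besicovitch differentiation theorem, for $|\mu|$-almost every $z$ there is $c(z)>0$ such that, as $r\to0$,
$$|\mu|(B(z,r))\ge c(z)r^{2d},\qquad\int_{B(z,r)}|u-u(z)|\,d|\mu|=o\big(|\mu|(B(z,r))\big).$$
Fix such a $z$ and put $I=\int G\,d|\mu|$. Then $I\ge c'(z)\delta^{2d}$.

The function $G$ is a positive mixture of indicators of balls centred at $z$. Radii larger than any fixed $r_0>0$ have total weight $e^{-r_0^2/\delta^2}=o(I)$. Hence
$$\int G\,d\mu=(u(z)+o(1))I .$$

Suppose $z\notin Z_n$. Factoring $q_n$ on each complex line through $z$ gives
$$|q_n(y)/q_n(z)-1|\le e^{m|y-z|/\rho}-1 .$$
For $|y-z|\le\rho^2$ the right side is uniformly $o(1)$. For $|y-z|>\rho^2$ and large $n$, its product with $G(y)$ is at most $e^{-1/(2\rho^2)}=o(I)$. Therefore
$$\int q_nG\,d\mu=q_n(z)\,(u(z)+o(1))\,I .$$
By (11), $|q_n(z)|\le C(z)R^{d/2-6n}$. This is at most $R^{-5n}$ for large $n$. ∎

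### Proof of Theorem 1

Fix $s>2k-2$ and $A>0$. Let $\nu$ be the restriction of $|\mu|$ to the set
$$\{z:|\mu|(B(z,r))\le Ar^s\text{ for all }r>0\}.$$
Then $\nu(B(y,r))\le A(2r)^s$ for all $y$ and $r$.

It suffices to prove that $\nu=0$ for all such $s$ and $A$. Indeed, $\mu$ is then concentrated on the set where $\sup_rr^{-s}|\mu|(B(z,r))=\infty$. That set has zero $s$-dimensional Hausdorff measure by the $5r$-covering lemma. Intersecting these sets along a sequence $s\downarrow2k-2$ gives the theorem.

*The case $k=d$.* Here (10) holds for every $\kappa$. Normalize $\sup_B|q_n|=1$. By Lemma 7, Fatou's lemma and Lemma 6,
$$\nu(\mathbb C^d)\le\liminf\Big(Cm\rho^{s-2d+2}+\frac{Cm}{5n\log R}\Big)=\frac{24dC}{5\kappa}.$$
The constant $C$ does not depend on $\kappa$, so $\nu=0$.

*The case $k<d$.* As in [RS1], we project weighted copies of $\mu$. Let $\pi:\mathbb C^d\to\mathbb C^k$ be a unitary map followed by projection onto the first $k$ coordinates.

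The map $J_\alpha f=z^\alpha(f\circ\pi)$ is bounded between the Bergman spaces of the two unit balls. The measure $\pi_*(z^\alpha\bar z^\beta\mu)$ has Toeplitz operator $J_\beta^*T_\mu J_\alpha$. By the case already proved, applied in dimension $k$, these countably many measures are all concentrated on one Borel set $E_\pi$ of dimension at most $2k-2$.

The restriction of $\mu$ to $\pi^{-1}(\mathbb C^k\setminus E_\pi)$ therefore has all its moments equal to zero. It vanishes by the Stone–Weierstrass theorem. Hence $\pi_*\nu$ is concentrated on $E_\pi$, for every $\pi$.

We finish with Kaufman's energy argument for projections. Choose $s'$ with $2k-2<s'<\min(s,2k)$. The average of $|\pi x|^{-s'}$ over the unitary group equals $C|x|^{-s'}$, and $C<\infty$ because $s'<2k$. The measure $\nu$ has finite $s'$-energy because $s'<s$. So $\pi_*\nu$ has finite $s'$-energy for some $\pi$. Such a measure gives no mass to a set of dimension less than $s'$. Thus $\nu=0$. ∎

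### Proof of Theorem 2

We use the Brudnyi–Ganzburg inequality [BG] in the following form. Let $Q\subset\mathbb R^N$ be a convex body. Let $F\subset Q$ be measurable with $|Q\setminus F|\le\varepsilon^N|Q|$, where $0<\varepsilon<1$. Then every real polynomial $p$ of degree at most $m$ satisfies
$$\sup_Q|p|\le\Big(\frac{1+\sqrt\varepsilon}{1-\sqrt\varepsilon}\Big)^m\sup_F|p| .$$
Applying this to $\operatorname{Re}(e^{i\theta}p)$ extends it to complex-valued polynomials.

Let $K$ be the regular set, and suppose that (10) holds for some $\kappa>0$. Normalize $\sup_K|q_n|=1$. Since $K$ contains a ball, $\sup_B|q_n|\le C^m$, and so $D(q_n)$ is bounded.

The measure $|\mu|$ has the same null sets as Lebesgue measure on $K$. The first estimate of Lemma 6, which does not depend on the normalization of $q$, gives $|K\cap Z_n|\to0$. By Lemma 7 and dominated convergence,
$$\big|\{z\in K:|q_n(z)|>R^{-5n}\}\big|\to0 .$$

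Apply the Brudnyi–Ganzburg inequality to each convex body making up $K$. Their volumes are bounded below, so we may take $\varepsilon\to0$ uniformly over them. We obtain
$$1\le e^{o(m)}R^{-5n}=\exp\Big(o(m)-\frac{5\kappa}{24d}\,m\Big),$$
a contradiction. ∎

## 5. Proof of Theorem 3

Restriction from $\mathcal H$ to the Bergman space of a polydisc slightly larger than $P$ is bounded. A constant factor in $s_n$ changes $L_n$ by a bounded amount, and this is absorbed by enlarging $\omega_n$. After an affine change of variables we may therefore assume that
$$P=\overline{\mathbb D}^{\,d},\qquad\mathcal H=A^2(\lambda\mathbb D^d)=A^2(\lambda\mathbb D)^{\otimes d},\qquad\lambda>1.$$

### The building block

Fix $0<r_1<r_2<1$. Choose a Gevrey cutoff $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\log r_2^2]$, $\chi=0$ on $[0,\infty)$, and $|\chi^{(i)}|\le C^{i+1}(i!)^2$. For an integer $m$ and $z\in\mathbb C$ put
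$$p(z)=(z/r_1)^m,\qquad\phi_m(z)=\chi(\log|z|^2)\,e^{p(z)-\overline{p(z)}} .$$
Then $|\phi_m|\le1$, and $\phi_m\to1$ with all derivatives on compact subsets of $r_1\mathbb D$ as $m\to\infty$.

**Lemma 8.** *There is $c>0$ such that $s_{m+1}(T_{\phi_m})\le\exp(-e^{cm})$ on $A^2(\lambda\mathbb D)$ for all large $m$.*

*Proof.* Put $\Lambda=(r_2/r_1)^m$ and $N=\lfloor\Lambda^{1/3}\rfloor$. Take $m$ so large that $2\le m\le N$. Define
$$A_{ab}=\int z^a\bar z^b\phi_m\,dv,\qquad E_{ab}=\int z^a\bar z^b\chi'(\log|z|^2)e^{p-\bar p}\,dv .$$
The identity $\int\partial_z(z^{a+1}\bar z^b\phi_m)\,dv=0$ reads
$$(a+1)A_{ab}+mr_1^{-m}A_{a+m,b}+E_{ab}=0. \tag{12}$$

The integrand of $E_{ab}$ is supported in $r_2\le|z|\le1$, where $|p|\ge\Lambda$. Integrate by parts $N$ times, using $e^{p-\bar p}=\frac z{mp}\,\partial_ze^{p-\bar p}$. This gives
$$E_{ab}=(-m)^{-N}\int z^a\bar z^bp^{-N}g(\log|z|^2)e^{p-\bar p}\,dv,\qquad g=\prod_{i=1}^N\Big(\frac d{dx}+a+1-im\Big)\chi' .$$
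For $a<N$ we have $|a+1-im|\le N^2$. Also $|\chi^{(i+1)}|\le C(CN^2)^i$ for $i\le N$. Hence, for large $m$,
$$|E_{ab}|\le C(CN^2/\Lambda)^N\le e^{-N}\qquad(a<N,\ b\ge0).$$

For $a<N$ we also have $(a+1)r_1^m/m\le\frac12$, because $N\le r_1^{-m}$. Let $a'\in\{0,\dots,m-1\}$ be the residue of $a$ modulo $m$. Iterating (12) gives numbers $c_a$, independent of $b$, with
$$|A_{ab}-c_aA_{a'b}|\le2e^{-N}\qquad(a<N,\ b\ge0).$$
Replace row $a$ of $(A_{ab})$ by $c_a$ times row $a'$ if $a<N$, and by zero if $a\ge N$. The new matrix has rank at most $m$.

An orthonormal basis of $A^2(\lambda\mathbb D)$ is $\gamma_az^a$, where
$$\gamma_a=\sqrt{(a+1)/\pi}\;\lambda^{-a-1}\le C\lambda^{-a/2}.$$
The form of $T_{\phi_m}$ has matrix $\gamma_a\gamma_bA_{ab}$ in this basis, and $|A_{ab}|\le\pi$. So the replacement changes the operator by at most $C(e^{-N}+\lambda^{-N/2})$ in Hilbert–Schmidt norm. Since $N$ grows exponentially in $m$, the lemma follows. ∎

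Put $\Phi_m(z)=\prod_{i=1}^d\phi_m(z_i)$. Then $T_{\Phi_m}=T_{\phi_m}^{\otimes d}$ is within $C\exp(-e^{cm})$ of an operator of rank at most $m^d$.

Let $F$ be a real polynomial on $\mathbb R^{2d}$ of degree at most $l$. Write $F=\sum_{|\alpha|\le l}z^\alpha\overline{F_\alpha(z)}$ with holomorphic polynomials $F_\alpha$. Denoting multiplication by $f$ by $\mathsf M_f$, we have
$$T_{F\Phi_m}=\sum_{|\alpha|\le l}\mathsf M_{F_\alpha}^*T_{\Phi_m}\mathsf M_{z^\alpha}.$$
The moduli of the coefficients of $F$ sum to at most $C^{l+1}\sup_P|F|$. Taking real parts, we find that the symbol $V=F\operatorname{Re}\Phi_m\in X^\infty$ satisfies
$$s_n(T_V)\le C^{l+1}\sup_P|F|\,\exp(-e^{cm})\qquad\text{for }n=2(l+1)^dm^d+1. \tag{13}$$

### Part (a)

The sets
$$U_J=\{V\in X^0:L_n(T_V)>\omega_nn^{1/d}\text{ for some }n\ge J\}$$
are open, because singular values depend continuously on $V$. We show that they are dense.

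It suffices to approximate a function $V_0\in X^0$ supported in the interior of $r_0P$ for some $r_0<1$. Choose $r_0<r_1<r_2<1$ in the construction above. Given $\varepsilon>0$, choose a real polynomial $F$ with $|F-V_0|<\varepsilon$ on $P$, and put $V_m=F\operatorname{Re}\Phi_m$.

On $r_0P$ we have $\Phi_m\to1$ uniformly. Outside $r_0P$ we have $V_0=0$ and $|V_m|\le\varepsilon$. So $\|V_m-V_0\|_\infty\le2\varepsilon$ for large $m$.

Since $F$ is fixed, (13) gives $L_n(T_{V_m})\ge cm/2\ge c'n^{1/d}$ for large $m$, with $c'>0$ independent of $m$. As $\omega_n\to0$, we get $V_m\in U_J$ for large $m$. So $U_J$ is dense.

The sets $\{V\in X^0:|\{z\in P:V(z)=0\}|<1/J\}$ are also open. They are dense: if $W\in X^0$ is positive in the interior of $P$, then $V+tW\ne0$ a.e. on $P$ for all but countably many real $t$. Baire's theorem now proves (a).

### Part (b)

Define $U_J\subset X^\infty$ in the same way, with exponent $1/(2d)$. It again suffices to prove density. Smooth functions $V_0$ supported in the interior of some $r_0P$, $r_0<1$, are dense in $X^\infty$ by dilation. Fix one, and choose $r_0<r_1<r_2<1$.

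Consider the Landau polynomials
$$F_l=V_0*k_l,\qquad k_l(x)=b_l\Big(1-\frac{|x|^2}{4d}\Big)^l,$$
where $b_l=O(l^d)$ makes the integral of $k_l$ over $|x|\le2\sqrt d$ equal to $1$. They have degree at most $2l$ and converge to $V_0$ in $C^\infty(P)$. On $P\setminus r_0P$, the polynomial $F_l$ and each of its derivatives are $O(e^{-c_1l})$, with a fixed $c_1>0$.

Fix an order of differentiability $k$. The derivatives of $\Phi_m$ of order at most $k$ are $O(C_k^m)$. Hence, for a sufficiently large fixed integer $A$,
$$V_m=F_{Am}\operatorname{Re}\Phi_m\longrightarrow V_0\quad\text{in }C^k .$$
Now (13) applies with $n$ of order $m^{2d}$. For large $m$ it gives $L_n(T_{V_m})\ge cm/2\ge c'n^{1/(2d)}$, so $V_m\in U_J$. Since $k$ was arbitrary, $U_J$ is dense, and Baire's theorem proves (b).

### Part (c)

Take a symbol $V$ from (a) in dimension $k$, and put $\mu=V\,dv\otimes\delta_0$ on $\mathbb C^k\times\mathbb C^{d-k}$. The restriction map $S:A^2(\lambda\mathbb D^d)\to A^2(\lambda\mathbb D^k)$ is bounded, and $T_\mu=S^*T_VS$. This proves (c). ∎

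Theorem 3 gives doubly exponential decay along a subsequence, which is what optimality of a lower bound valid for every $n$ requires. Whether (1) always holds along some other subsequence is not settled here.
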